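\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{A Characterization of Graphs of Closed, Open, and Half-Open Intervals of Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $\alpha\geq 1$ we characterize the graphs and the orders that can be represented by closed, open, and half-open intervals with lengths in $[1,\alpha]$. For $\alpha=1$ we recover the characterization of mixed unit interval graphs due to Joos. The obstructions are explicit families of intervals, which we call zigzags. They characterize the orders as forbidden suborders for every $\alpha$. They characterize the graphs as forbidden induced subgraphs precisely when $\alpha<2$ or $\alpha$ is irrational; for all other $\alpha$ they have to be excluded from one suitably chosen order. For every fixed rational $\alpha$ we obtain a linear time recognition algorithm, which improves the quadratic bound for mixed unit interval graphs.

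\bigskip
\noindent{\bf Keywords:} mixed unit interval graph; interval order; intersection graph
\end{abstract}

\section{Introduction}
An \textit{interval graph} is the intersection graph of finitely many intervals of the real line. Roberts \cite{roberts} proved that an interval graph can be represented by closed intervals of length $1$ if and only if it has no induced $K_{1,3}$. His theorem has been extended in two directions.

The first keeps the length and admits other types of intervals. Rautenbach and Szwarcfiter \cite{rs} treated open and closed unit intervals. Dourado et al.\ \cite{dlprs} added half-open ones and so introduced the \textit{mixed unit interval graphs}. These were characterized by Joos \cite{joos} and, independently, by Shuchat, Shull, Trenk, and West \cite{sstw}. Talon and Kratochv\'il \cite{tk} settled the remaining combinations of types, and Das, Sahu, and Khatun \cite{dsk} recently treated a bipartite analogue. The fastest recognition algorithm for mixed unit interval graphs that we know of takes quadratic time \cite{sstw,tk}.

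The second direction keeps the intervals closed and lets their lengths vary in $[1,\alpha]$. Here the basic results are due to Fishburn \cite{fishburn} and to Fishburn and Graham \cite{fg}.

We allow both relaxations at once and solve the resulting problem for every $\alpha\geq1$. A difficulty appears that is absent for unit intervals: for rational $\alpha\geq 2$, one interval order of a graph may be representable while another is not. We determine how a best order has to be chosen.

Section 2 contains the notation and the earlier results. Section 3 contains our results and their proofs.

\section{Preliminary Remarks}
All graphs are finite and simple. Intervals are nonempty and may be closed, open, or half-open. We write $\ell(A)$ and $r(A)$ for the ends of an interval $A$, and $A\prec B$ if every point of $A$ is smaller than every point of $B$. A finite family of intervals thus represents a graph and an \textit{interval order}. Throughout, $\alpha\geq1$ is a real number. A graph is an \textit{$\alpha$-graph}, and an order is an \textit{$\alpha$-order}, if it is represented by intervals with lengths in $[1,\alpha]$. The $1$-graphs are the mixed unit interval graphs.

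For $j\geq1$ let $L_j$ consist of a path $b_1\ldots b_j$ and vertices $f_1,\ldots,f_{j+1}$, where $f_t$ is adjacent to $b_t$ and $b_{t+1}$ for $t<j$, and $f_j$ and $f_{j+1}$ are adjacent to $b_j$. We derive the following graphs from it.
\begin{itemize}
\item $R_{j-1}$ is $L_j$ with two new vertices of degree $1$ at $b_1$.
\item $S_j$ is $L_j$ with three new neighbors $y,y',z$ of $b_1$ and the edges $f_1y$, $yy'$, $y'z$.
\item $S_j''$ is $S_j$ with the edge $yb_2$ (for $j\geq2$), and $G_1$ is $S_1$ with the edge $yf_2$.
\item $T_{i-1,j-1}$ consists of $L_i$, a disjoint primed copy of $L_j$, and the edges $b_1b_1'$, $b_1f_1'$, $f_1b_1'$.
\end{itemize}
The main theorem of \cite{joos}, in its version for graphs that may have twins, reads as follows.

\begin{thm}[Joos \cite{joos}]\label{joos}
A graph is a $1$-graph if and only if it is an interval graph that contains none of $G_1$, $R_j$, $S_j$, $S_j''$, $T_{i,j}$ as an induced subgraph.
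\end{thm}

For closed intervals with lengths in $[1,\alpha]$ and rational $\alpha$, Fishburn \cite{fishburn} characterized the orders by forbidden cyclic patterns called picycles. The steep zigzags below are a geometric form of these. The use of potentials in weighted digraphs for such questions is due to Isaak \cite{isaak}; see also Boyadzhiyska, Isaak, and Trenk \cite{bit}. Cycles of value zero were used by Shuchat, Shull, and Trenk \cite{sst} to handle open and closed unit intervals in tolerance orders. We use both ideas, with a digraph built on the maximal cliques.

An \textit{ordering} of an interval graph $G$ is an enumeration $\sigma=(C_1,\ldots,C_m)$ of its maximal cliques in which the cliques containing any given vertex $v$ are consecutive, say $C_{\lambda(v)},\ldots,C_{\rho(v)}$. They form the \textit{span} of $v$. By maximality, both $\lambda$ and $\rho$ take every value in $\{1,\ldots,m\}$. Let $P_\sigma$ be the interval order in which $u\prec v$ if and only if $\rho(u)<\lambda(v)$. Every representation of $G$ represents some $P_\sigma$, as one sees by choosing a common point for each maximal clique and sorting these points. So $G$ is an $\alpha$-graph if and only if some $P_\sigma$ is an $\alpha$-order.

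\begin{thm}[Booth and Lueker \cite{bl}]\label{pq}
In time $O(|V(G)|+|E(G)|)$ one can decide whether $G$ is an interval graph and, if so, compute a rooted ordered tree with the following property. Its leaves are the maximal cliques, its other nodes are labeled P or Q, and the orderings of $G$ are exactly the leaf orders obtained by permuting the children of P-nodes and reversing the order of the children of Q-nodes.
\end{thm}

A \textit{block} of $\sigma$ is a set $X$ of at least two consecutive cliques such that some span contains $X$, and every span contains $X$, is contained in $X$, or is disjoint from $X$. The vertices whose span is a proper subset of $X$ are the \textit{inner vertices} of $X$. If $X=\{C_c,\ldots,C_d\}$, then a vertex with $\rho=c$ has span $\{C_c\}$, and a vertex with $\lambda=d$ has span $\{C_d\}$.

Let $G$ be connected and not complete. If some vertex lies in all maximal cliques, then the set of all maximal cliques is the only \textit{box} of $G$. Otherwise the \textit{boxes} are the leaf sets of those children of the root that are not leaves. A complete graph has no box.

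\begin{lemma}\label{boxes}
Let $G$ be a connected interval graph.
\begin{enumerate}[(a)]
\item Any two orderings are linked by a sequence of orderings in which each arises from its predecessor by reversing a block or the entire ordering.
\item The boxes are disjoint blocks. Up to reversal, the orderings of $G$ arise from any one of them by rearranging the boxes independently.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{boxes}:}
By Theorem \ref{pq}, reversals of segments suffice to pass between orderings. Suppose that reversing a proper segment $X$ with $|X|\geq2$ yields an ordering. A span that meets $X$ and its complement then contains $X$, for otherwise it would be torn apart. Such a span exists because $G$ is connected. Hence $X$ is a block. This proves (a) and shows that boxes are blocks.

If the root is a P-node with at least three children, then some span meets two of them. As any child can be placed between any two others, this span contains all cliques. So if no vertex lies in all cliques, the children of the root can only be reversed, and (b) follows. $\Box$

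\section{Results}
We first describe the obstructions. Let $w=w_1\ldots w_n$ be a nonempty word in the letters $F$ and $B$. The \textit{weight} of a word is its number of $F$'s minus $\alpha$ times its number of $B$'s. Let $h_t$ be the weight of $w_1\ldots w_t$, with $h_0=0$. A position $t$ is a \textit{peak} if $w_tw_{t+1}=FB$, and a \textit{valley} if $w_tw_{t+1}=BF$. We need two kinds of words.

The word $w$ is \textit{steep} if it contains both letters, $0<h_n<1$, and whenever $w$ is read cyclically and cut into two nonempty pieces, one piece has weight at most $0$. Its positions are taken modulo $n$. We let $\gamma>\alpha$ be its number of $F$'s divided by its number of $B$'s.

The word $w$ is \textit{tight} if $h_n=0$ and the following conditions hold. Here the positions are $0,\ldots,n$, and we set $w_0=w_{n+1}=B$.
\begin{enumerate}[(T1)]
\item There is at most one $t$ with $0<t<n$ and $h_t=0$, and it satisfies $w_tw_{t+1}=FF$. We call it the \textit{middle position}.
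\item If $t<t'$ and $h_t=h_{t'}$, then $t$ is not a peak and $t'$ is not a valley.
\end{enumerate}
For a tight word we let $\gamma$ be slightly larger than $\alpha$.

In both cases let $x_0=0$, and let $x_t=x_{t-1}+1$ if $w_t=F$ and $x_t=x_{t-1}-\gamma$ if $w_t=B$. For a steep word, $x_n=x_0$ and distinct positions have distinct points. For a tight word, we take $\gamma$ so close to $\alpha$ that
\begin{equation}\label{lex}
x_{t'}<x_t \quad\text{if and only if}\quad h_{t'}<h_t,\ \text{ or }\ h_{t'}=h_t \text{ and } t'>t .
\end{equation}
Let $\delta$ be a third of the least distance between these points.

An \textit{$\alpha$-zigzag} with word $w$ is a family of closed intervals consisting of steps and pins. The \textit{steps} are $J_1,\ldots,J_n$, where $J_t$ has the ends $x_{t-1}+\delta$ and $x_t-\delta$. The \textit{pins} are
\begin{itemize}
\item for every peak $t$, an interval with left end $x_t$,
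\item for every valley $t$, an interval with right end $x_t$, and
\item if $w$ is tight and has no middle position, an interval with left end $x_0$ and an interval with right end $x_n$.
\end{itemize}
The other end of a pin is arbitrary. A pin may be a single point, and one pin may supply both a prescribed left end and a prescribed right end. See Figure \ref{fig}. Every word gives finitely many graphs, and they agree on the steps. Let $\mathcal{Z}_\alpha$ be the set of the intersection graphs of all $\alpha$-zigzags. An order \textit{contains} a zigzag if it has an induced suborder represented by it.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[xscale=2.4,yscale=0.55]
\foreach \x/\t in {0/0,-1.65/1,-3.3/2,-2.3/3,-1.3/4,-0.3/5}
{\draw[dotted] (\x,-0.6)--(\x,4.6); \node at (\x,-1.1) {$x_{\t}$};}
\draw[thick,|-|] (-1.75,0)--(0.1,0) node[midway,above]{$J_1$};
\draw[thick,|-|] (-3.4,0.7)--(-1.55,0.7) node[pos=0.4,below]{$J_2$};
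\draw[thick,|-|] (-3.2,1.7)--(-2.4,1.7) node[midway,above]{$J_3$};
\draw[thick,|-|] (-2.2,1.7)--(-1.4,1.7) node[midway,above]{$J_4$};
\draw[thick,|-|] (-1.2,1.7)--(-0.4,1.7) node[midway,above]{$J_5$};
\draw[thick,dashed,-|] (-4,3.2)--(-3.3,3.2);
\draw[thick,dashed,|-] (-0.3,3.2)--(0.5,3.2);
\draw[thick,dashed,-|] (-1,4.1)--(-0.3,4.1);
\draw[thick,dashed,|-] (0,4.1)--(0.7,4.1);
\end{tikzpicture}
\end{center}
\caption{A $\frac32$-zigzag with the tight word $BBFFF$. The pins are dashed.}\label{fig}
\end{figure}

\begin{lemma}\label{nec}
The order represented by an $\alpha$-zigzag is not an $\alpha$-order.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{nec}:}
Suppose that $I$ represents this order with lengths in $[1,\alpha]$. Let $(a_t,a_t')$ be $(\ell(I(J_t)),r(I(J_t)))$ if $w_t=F$, and the reversed pair if $w_t=B$. Then $\sum_t(a_t'-a_t)\geq h_n$.

We have $a_t'\leq a_{t+1}$ for consecutive steps. Indeed, two consecutive $F$-steps satisfy $J_t\prec J_{t+1}$, and two consecutive $B$-steps intersect. At a peak, $J_t$ precedes a pin that meets $J_{t+1}$. At a valley, $J_t$ meets a pin that precedes $J_{t+1}$. For a steep word, summing around the cycle gives $h_n\leq0$, a contradiction.

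For a tight word we obtain $a_1\leq a_n'$. The zigzag has members $y\prec z$ with $x_n\in y$ and $x_0\in z$: these are two pins, or the two steps at the middle position. Now $z$ meets $J_1$ if $w_1=B$, and meets a pin preceding $J_1$ if $w_1=F$. So $I(z)$ contains a point $\zeta\leq a_1$. Likewise $I(y)$ contains a point $\eta\geq a_n'$. Thus $\zeta\leq\eta$, contrary to $y\prec z$. $\Box$

\bigskip

For an ordering $\sigma=(C_1,\ldots,C_m)$, let $D_\sigma$ be the weighted digraph with the nodes $\hf,1,\frac32,\ldots,m+\hf$ and the following arcs:
\begin{itemize}
\item a \textit{slide} $k\to k+\hf$ of weight $0$ for every node $k\leq m$,
\item a \textit{jump} $\lambda(v)-\hf\to\rho(v)+\hf$ of weight $1$ for every vertex $v$, and
\item a \textit{return} $\rho(v)\to\lambda(v)$ of weight $-\alpha$ for every vertex $v$.
\end{itemize}
A \textit{potential} is a function $\varphi$ on the nodes that increases along every arc by at least the weight of the arc. A walk is \textit{bad} if it is closed and has positive weight, or if it leads from $i+1$ to $i$ for an integer $i$ and has nonnegative weight.

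\begin{lemma}\label{pot}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $P_\sigma$ is an $\alpha$-order.
\item $D_\sigma$ has a potential with $\varphi(1)<\varphi(2)<\cdots<\varphi(m)$.
\item $D_\sigma$ has no bad walk.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{pot}:}
Assume (i), and let $I$ be a representation. Let $\varphi(i)$ be a common point of the intervals of $C_i$. Put $\varphi(i+\hf)=\max\{r(I(v)):\rho(v)\leq i\}$ and $\varphi(\hf)=\min_v\ell(I(v))$. Comparing with vertices that have $\rho=i$ and $\lambda=i+1$ gives $\varphi(i)<\varphi(i+1)$ and $\varphi(i)\leq\varphi(i+\hf)\leq\varphi(i+1)$. Moreover,
\[
[\varphi(\lambda(v)),\varphi(\rho(v))]\subseteq I(v)\subseteq[\varphi(\lambda(v)-\hf),\varphi(\rho(v)+\hf)].
\]
This yields (ii).

Assume (ii). Partition $\mathbb{R}$ into consecutive intervals $K_1,\ldots,K_m$, where $K_i$ and $K_{i+1}$ are separated at $\varphi(i+\hf)$. This point belongs to $K_i$ if it equals $\varphi(i)$, and to $K_{i+1}$ otherwise. Then $\varphi(i)\in K_i$ for all $i$. The interval $K_{\lambda(v)}\cup\cdots\cup K_{\rho(v)}$ has length at least $1$. It contains $[\varphi(\lambda(v)),\varphi(\rho(v))]$, which has length at most $\alpha$. So there is an interval $I(v)$ between the two with length in $[1,\alpha]$. These intervals represent $P_\sigma$.

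Clearly (ii) implies (iii). Assume (iii). The maximum weight of a walk ending at a given node defines a potential $\varphi$. Let $D^=$ consist of the arcs along which $\varphi$ increases by exactly their weight. Number the strong components of $D^=$ so that the numbers do not decrease along its arcs, and let $\pi(k)$ be the number of the component of $k$. For small $\varepsilon>0$, the function $\varphi+\varepsilon\pi$ is a potential with equality only on arcs of $D^=$ within a strong component. If it had the same value at $i$ and $i+1$, then $D^=$ would contain a walk of weight $0$ from $i+1$ to $i$. Hence (ii) holds. $\Box$

\bigskip

If $\alpha$ is irrational, then no nontrivial closed walk has weight $0$. All inequalities above can then be made strict, and closed intervals suffice. So the types of the intervals can only matter for rational $\alpha$.

\begin{thm}\label{orders}
For every $\alpha\geq1$, an interval order is an $\alpha$-order if and only if it contains no $\alpha$-zigzag.
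\end{thm}

\noindent\textit{Proof of Theorem \ref{orders}:}
One direction is Lemma \ref{nec}. For the other, suppose that $P_\sigma$ is not an $\alpha$-order. Call jumps and returns \textit{moves}. By Lemma \ref{pot} there is a bad walk. Choose one, $W$, with the least number $n$ of moves, and let it be closed if possible. If $W$ is not closed, then it leads from $i+1$ to $i$, and its weight is $0$, since otherwise two slides would turn it into a closed bad walk.

Let $u_t$ be the vertex of the $t$th move. Put $w_t=F$ if this move is a jump and $w_t=B$ otherwise. Between the moves $t$ and $t+1$, the walk slides through the nodes of a segment $A_t=[s_t,e_t]$, possibly a single node. If $W$ is closed, indices are taken modulo $n$. Otherwise there are also an initial segment $A_0$ with $s_0=i+1$ and a final segment $A_n$ with $e_n=i$.

\begin{claim}\label{c1}
The word $w$ is steep or tight. The segments $A_t$ are pairwise disjoint and lie in the same order as the points $x_t$.
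\end{claim}

\noindent\textit{Proof of Claim \ref{c1}:}
First let $W$ be closed. It contains both kinds of moves. Let $t\neq t'$. If $s_{t'}\leq e_t$, then slides close the part of $W$ from $e_t$ to $s_{t'}$. This part has fewer than $n$ moves, so its weight is at most $0$. The same holds with $t$ and $t'$ exchanged. At least one of $s_{t'}\leq e_t$ and $s_t\leq e_{t'}$ is true, and they are not both true because $W$ has positive weight. If the first is true, then $A_{t'}$ lies to the left of $A_t$. The part from $e_t$ to $s_{t'}$ contains a return, so $\gamma>\alpha$ gives $x_{t'}<x_t$.

To see that $h_n<1$, take a peak $t$ and put $k=e_t$. Then $k$ is an integer and $e_{t-1}=\lambda(u_t)-\hf<k-1$. Follow $W$ from $k$ to $e_{t-1}$ and slide to $k-1$. This walk has $n-1$ moves and weight $h_n-1$, and it is not bad. Thus $w$ is steep.

Now suppose that $W$ is not closed, and let $t<t'$. If $h_{t'}>h_t$, then $s_{t'}>e_t$, for otherwise there is a closed bad walk with at most $n$ moves. If $h_{t'}\leq h_t$, then $e_{t'}<s_t$, for otherwise we could slide from $s_t$ to $e_{t'}$ and obtain a bad walk with fewer moves. So the segments are disjoint and ordered as in (\ref{lex}).

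If $0<t<n$ and $h_t=0$, then $A_t$ lies strictly between $i$ and $i+1$. Hence $A_t=\{i+\hf\}$. Returns do not use this node, so (T1) holds.

Finally, let $t<t'$ and $h_t=h_{t'}$, so that $e_{t'}\leq s_t-\hf$. If $t$ is a peak, then $k=e_t$ is an integer, $s_t\leq k-\hf$, and $s_{t'}\leq k-1$. If $t'$ is a valley, then $k=s_{t'}$ is an integer, $e_{t'}\geq k+\hf$, and $e_t\geq k+1$. In either case, slides extend the part of $W$ from $e_t$ to $s_{t'}$ to a bad walk with fewer than $n$ moves. This proves (T2). $\Box$

\bigskip

Each position $t$ that requires a pin has a distinguished integer $k_t\in A_t$. It is $e_t$ for a peak and $s_t$ for a valley. If $w$ is tight, it is $s_0$ for $t=0$ and $e_n$ for $t=n$; these rules are consistent. For a prescribed left end at $t$, choose a vertex with $\lambda=k_t$. For a prescribed right end, choose a vertex with $\rho=k_t$. A vertex is chosen for at most one left end and at most one right end, since the segments are disjoint.

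\begin{claim}\label{c2}
The vertices $u_1,\ldots,u_n$ are distinct, and none of them is chosen for a pin.
\end{claim}

\noindent\textit{Proof of Claim \ref{c2}:}
Suppose $u_j=u_t$ with $j\neq t$. If $w_j=w_t$, then $s_j=s_t$, contrary to Claim \ref{c1}. So let $w_j=F$ and $w_t=B$. Then $e_{j-1}<s_t$ and $e_{t-1}<s_j$, and Claim \ref{c1} gives $x_{j-1}<x_t$ and $x_{t-1}<x_j$. Hence $\gamma=x_{t-1}-x_t<x_j-x_{j-1}=1$, which is false.

By symmetry it remains to exclude $\lambda(u_j)=k_t$ for a left end prescribed at $t$. Here $t$ is a peak, or $w$ is tight without middle position and $t=0$. If $w_j=B$, then $s_j=k_t$ and so $j=t$, which is impossible in both cases. If $w_j=F$, then $e_{j-1}=k_t-\hf$. For a peak this node lies in $A_t$, so $j=t+1$, although $w_{t+1}=B$. In the other case this node is $i+\hf$, which makes $j-1$ a middle position. $\Box$

\bigskip

Assign to $u_t$ the closed interval with the ends $e_{t-1}+\frac18$ and $s_t-\frac18$, and to every chosen vertex $v$ the interval $[\lambda(v),\rho(v)]$. Every assigned interval contains the corresponding $[\lambda,\rho]$ and exceeds it by less than $\hf$ on each side. So these intervals represent an induced suborder of $P_\sigma$. By Claim \ref{c1}, some increasing homeomorphism of $\mathbb{R}$ maps every $[s_t-\frac18,e_t+\frac18]$ onto $[x_t-\delta,x_t+\delta]$ and every $k_t$ to $x_t$. It turns our intervals into an $\alpha$-zigzag. This proves Theorem \ref{orders}. $\Box$

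\bigskip

To pass from orders to graphs we have to compare different orderings. Suppose that $D_\sigma$ has no closed walk of positive weight. A slide is \textit{rigid} if it lies on a closed walk of weight $0$. A \textit{defect} is a pair $C_i,C_{i+1}$ such that both slides between $i$ and $i+1$ are rigid. By Lemma \ref{pot}, $P_\sigma$ is an $\alpha$-order if and only if $\sigma$ has no defect.

Let $X=\{C_c,\ldots,C_d\}$ be a block with the set $M$ of inner vertices. Its left end is \textit{fixed} if $c\to c+\hf$ is rigid, and its right end is \textit{fixed} if $d-\hf\to d$ is rigid. A clique $C\in X$ is \textit{essential} if every maximum independent set of $G[M]$ contains a vertex with span $\{C\}$. This does not depend on the arrangement of $X$. We call the nodes strictly between $c$ and $d$ \textit{interior}.

\begin{lemma}\label{block}
Let the ordering $\tau$ arise from $\sigma$ by rearranging the block $X$, and let $P_\sigma$ be an $\alpha$-order.
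\begin{enumerate}[(a)]
\item $D_\tau$ has no closed walk of positive weight.
\item The same ends of $X$ are fixed in $\sigma$ and $\tau$. A slide without an interior end is rigid in $D_\tau$ if and only if it is rigid in $D_\sigma$.
\item If $|X|=2$, then $P_\tau$ is an $\alpha$-order. If $|X|\geq3$, then $P_\tau$ is an $\alpha$-order if and only if, in $\tau$, every fixed end of $X$ is occupied by an essential clique.
\end{enumerate}
Statements (a) and (b) only require that $D_\sigma$ has no closed walk of positive weight.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{block}:}
Let $u$ be a vertex whose span contains $X$, and let $\mu\geq2$ be the independence number of $G[M]$. Consider any arrangement of $X$, and let $v_c$ and $v_d$ be vertices with the spans $\{C_c\}$ and $\{C_d\}$.

A return of an inner vertex can be replaced by slides, the return of $u$, and further slides, without changing the weight. So we may restrict ourselves to walks without returns of inner vertices. A closed walk of this kind consists of arcs that do not depend on the arrangement of $X$, and of \textit{passes}. A pass leads from some $a\in\{c-\hf,c\}$ through one or more interior nodes to some $a'\in\{d,d+\hf\}$, using slides and jumps of inner vertices.

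The vertices of the jumps of a pass form an independent set. We can add $v_c$ to it if $a=c$, and $v_d$ if $a'=d$. Conversely, every maximum independent set $Y$ of $G[M]$ meets $C_c$ and $C_d$. It defines a pass from $a$ to $a'$: jump along $Y$, omitting its first vertex if $a=c$ and its last vertex if $a'=d$. Hence the maximum weight of a pass from $a$ to $a'$ is
\[
\mu-|\{a,a'\}\cap\{c,d\}|,
\]
whatever the arrangement. Replacing every pass by one of maximum weight in the other arrangement proves (a). It also proves (b), because a pass uses $c\to c+\hf$ exactly if $a=c$, and $d-\hf\to d$ exactly if $a'=d$.

By (b), every defect of $\tau$ lies in $X$, and there is none if $|X|=2$. Let $|X|\geq3$. Call an arrangement \textit{crowded} if some closed walk of weight $0$ contains a pass, and some maximum independent set of $G[M]$ misses two consecutive cliques of $X$.

\begin{claim}\label{c3}
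An arrangement has a defect in $X$ if and only if it is crowded or a fixed end of $X$ is occupied by a clique that is not essential.
\end{claim}

\noindent\textit{Proof of Claim \ref{c3}:}
Let $C_i,C_{i+1}$ be a defect in $X$. Some closed walk of weight $0$ contains a pass that slides from $i$ to $i+1$. This pass has maximum weight, and the vertices of its jumps miss $C_i$ and $C_{i+1}$. Adding $v_c$ and $v_d$ as above gives a maximum independent set $Y$. If $Y$ misses both cliques, the arrangement is crowded. Otherwise, by symmetry, $i=a=c$, and so the left end is fixed. As $d\geq c+2$, the set $Y\setminus\{v_c\}$ misses $C_c$ and $C_{c+1}$. Adding a vertex with $\rho=c+1$, which is an inner vertex, shows that $C_c$ is not essential.

Conversely, in a crowded arrangement we replace the pass by the one defined by the given independent set, and obtain a defect. If the left end is fixed and $C_c$ is not essential, then the first vertex of some maximum independent set $Y$ lies in $C_c$ and $C_{c+1}$. A closed walk of weight $0$ contains a pass starting at $c$. Replacing it by the pass defined by $Y$ shows that $C_c,C_{c+1}$ is a defect. $\Box$

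\bigskip

Since $\sigma$ is not crowded, it remains to show that being crowded does not depend on the arrangement. For the first condition this follows from the replacement of passes. For the second, we apply Lemma \ref{boxes}(a) to the connected graph $G[M\cup\{u\}]$, whose maximal cliques are the traces of those in $X$. It suffices to consider the reversal of a block $X'\subseteq X$. Let $Y$ be a maximum independent set of $G[M]$. No span of a vertex of $Y$ contains $X'$, since that vertex could be replaced by two vertices from the end cliques of $X'$. By maximality, $Y$ therefore meets both end cliques of $X'$. So two consecutive cliques missed by $Y$ are both inside or both outside $X'$, and they remain consecutive. $\Box$

\bigskip

Let $G$ be connected. An ordering $\sigma$ is \textit{normal} if, in every box with at least three cliques, the number of fixed ends occupied by essential cliques is as large as possible among all rearrangements of that box. By Lemma \ref{block}(b), rearranging boxes does not change which ends are fixed, so normal orderings exist. If $D_\sigma$ has a closed walk of positive weight, we also call $\sigma$ normal. A graph is an $\alpha$-graph if and only if all its components are, so the following theorem, our main result, covers all graphs.

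\begin{thm}\label{main}
Let $\alpha\geq1$.
\begin{enumerate}[(a)]
\item Let $\sigma$ be any normal ordering of a connected interval graph $G$. Then $G$ is an $\alpha$-graph if and only if $P_\sigma$ contains no $\alpha$-zigzag.
\item If $\alpha<2$ or $\alpha$ is irrational, then a graph is an $\alpha$-graph if and only if it is an interval graph without an induced subgraph in $\mathcal{Z}_\alpha$.
\item If $\alpha\geq2$ is rational, then $\mathcal{Z}_\alpha$ contains an $\alpha$-graph. So the condition on $\alpha$ in (b) is necessary.
\end{enumerate}
\end{thm}

\noindent\textit{Proof of Theorem \ref{main}:}
(a): By Theorem \ref{orders}, it suffices to show that $P_\sigma$ is an $\alpha$-order whenever some $P_\tau$ is. Reflecting a representation if necessary, we may assume by Lemma \ref{boxes}(b) that $\tau$ and $\sigma$ differ only within boxes. We change $\tau$ into $\sigma$ one box at a time. If the box has at least three cliques, then before the change all its fixed ends are occupied by essential cliques, by Lemma \ref{block}(c) applied to the unchanged arrangement. By normality the same holds afterwards. So Lemma \ref{block}(c) shows that every change leads to an $\alpha$-order.

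(b): We show that if one order $P_\tau$ of a graph $G$ is an $\alpha$-order, then all are. Then Lemma \ref{nec} shows that no graph in $\mathcal{Z}_\alpha$ is an $\alpha$-graph, and Theorem \ref{orders} gives the converse.

We may assume that $G$ is connected. By Lemma \ref{boxes}(a), it suffices to reverse a block $X=\{C_c,\ldots,C_d\}$ that is not the entire ordering. By Lemma \ref{block}(c) we may assume $|X|\geq3$, and it is enough to show that no end of $X$ is fixed. This is clear for irrational $\alpha$, where no slide is rigid.

Let $\alpha<2$. Some span properly contains $X$, say the span of $u$ with $\lambda(u)<c$. A vertex with $\rho=c-1$ is adjacent to $u$ and to no inner vertex. An induced $K_{1,4}$ forces two disjoint intervals into a third, and so requires $\alpha\geq2$. Hence the inner vertices have independence number $2$. A vertex with $\rho=c+1$ and a vertex with span $\{C_d\}$ now show that $C_c$ is not essential. By symmetry, neither is $C_d$. As $P_\tau$ is an $\alpha$-order, no end of $X$ is fixed.

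(c): Let $\alpha=p/q\geq2$ with positive integers $p,q$. Consider the $\alpha$-graph represented by $A=[-1,0]$, the \textit{short} intervals $(j-1,j)$ for $1\leq j\leq p-2$, the \textit{long} intervals $[(j-1)\alpha,j\alpha]$ for $1\leq j\leq q$, and
\[
y_1=(p-2,p-1),\quad y_1'=(p-2,p-1],\quad y_2'=[p-1,p),\quad y_2=(p-1,p),\quad z=[p,p+1].
\]
The last long interval meets these five intervals, and all other intervals precede them. Map the five intervals into $(p-2,p)$ by a decreasing affine map. This preserves the graph and gives a new order.

Suppose that the new order has a representation $I$ with lengths in $[1,\alpha]$. Let $\xi$ be common to $I(A)$ and the first long interval, and let $\eta$ be common to $I(y_1)$ and the last one. Then $\eta\leq\xi+q\alpha=\xi+p$. The short intervals, $z$, and $y_2$ form a chain of $p$ elements that follows $A$ and ends with $y_2$. So $r(I(y_2))\geq\xi+p\geq\eta$. But $y_2\prec y_1'$ and $y_2'\prec y_1$, so a common point $\zeta$ of $I(y_1')$ and $I(y_2')$ satisfies $r(I(y_2))\leq\zeta<\eta$. This is a contradiction. By Theorem \ref{orders} the new order contains an $\alpha$-zigzag, and its graph is an induced subgraph of an $\alpha$-graph. $\Box$

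\bigskip

The characterization can be tested quickly.

\begin{thm}\label{alg}
Let $\alpha=p/q\geq 1$ with positive integers $p,q$. With $O(|E(G)|+q|V(G)|)$ arithmetic operations one can decide whether a graph $G$ is an $\alpha$-graph and, if so, compute a representation. In particular, mixed unit interval graphs can be recognized in linear time.
\end{thm}

\noindent\textit{Proof of Theorem \ref{alg}:}
We may assume that $G$ is a connected interval graph with the tree of Theorem \ref{pq} and an ordering $\sigma$. The digraph $D_\sigma$ has $O(|V(G)|)$ nodes and arcs. Multiply its weights by $q$, so that they are $0$, $q$, and $-p$.

We compute a potential by inserting the nodes from left to right. The first node gets the label $0$. Every later node $k$ gets as its initial label $\varphi_0(k)$ the least value allowed by the arcs entering it from the left. After each insertion we restore the potential inequalities among the inserted nodes: whenever a label is set or raised, we scan the arcs leaving that node and raise the labels of their heads as far as necessary. Every label is a nonnegative integer and is the weight of a walk ending at its node.

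Suppose that there is no closed walk of positive weight, and consider a walk ending at $k$. Let $k'$ be its first node with $k'\geq k$. The part of the walk that lies to the left of $k$ before $k'$ is reached has weight at most $\varphi_0(k)$, because the labels formed a nonnegative potential when $k$ was inserted. The arc into $k'$, if any, has weight at most $q$. The rest of the walk has weight at most $0$, since slides close it. So the label of $k$ never exceeds $\varphi_0(k)+q$.

If a label exceeds this bound, we therefore reject $G$, which is correct by Theorem \ref{main}(a) and Lemma \ref{pot}. Otherwise every label is raised at most $q$ times, and we obtain a potential in $O(q|V(G)|)$ steps. The rigid slides are the slides of $D^=$ within a strong component of $D^=$. So we find the fixed ends in linear time.

Next consider a box whose inner vertices have independence number $\mu$. Two greedy sweeps give, for every $j$, the largest numbers $\mu^-(j)$ and $\mu^+(j)$ of independent inner vertices with $\rho<j$ and with $\lambda>j$, respectively. An inner vertex $v$ lies in a maximum independent set if and only if $\mu^-(\lambda(v))+1+\mu^+(\rho(v))=\mu$. The clique $C_j$ is essential if and only if $\mu^-(j)+\mu^+(j)<\mu$ and every such vertex in $C_j$ has span $\{C_j\}$. The total size of all spans is $O(|V(G)|+|E(G)|)$, so this takes linear time.

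Call a node of the tree \textit{good} if its leaves can be arranged to begin with an essential clique. A leaf is good if it is essential, a P-node if some child is good, and a Q-node if its first or last child is good. Since arrangements can be mirrored, a good box can have an essential clique at whichever end we wish. It can have them at both ends if and only if its node is a P-node with two good children or a Q-node whose first and last children are good. Thus we find a normal ordering in linear time.

Finally we compute a potential for this ordering and look for a defect. If there is one, we reject $G$. If not, the proof of Lemma \ref{pot}, with $\varepsilon=1/(2m+1)$ for the integer weights, gives a representation in linear time. $\Box$

\bigskip

For integers $\alpha$ the obstructions have a particularly simple shape.

\begin{coro}\label{int}
If $\alpha$ is an integer, then the word of every $\alpha$-zigzag is tight and has the form $F^aB^bF^cB^dF^e$ with $a,b,c,d,e\geq0$. For $\alpha=1$ it is $B^jF^j$, $F^jB^j$, or $B^iF^{i+j}B^j$ with $i,j\geq1$, and Theorem \ref{main}(b) yields Theorem \ref{joos}.
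\end{coro}

\noindent\textit{Proof of Corollary \ref{int}:}
All $h_t$ are integers, so there is no steep word. Note that $h_t$ can increase only by $1$ at a time. Consider a maximal run of $F$'s in a tight word, from a valley $s$ to a peak $t$. If $h_s>0$, then $h_0<h_s<h_{s-1}$, and the value $h_s$ occurs before $s$. If $h_t<0$, then $h_{t+1}<h_t<h_n$, and the value $h_t$ occurs after $t$. Both contradict (T2). So the run contains a position with value $0$. By (T1), at most one run of $F$'s is neither a prefix nor a suffix of the word. This proves the first statement.

Let $\alpha=1$. If the word begins with $F$, then its first run of $B$'s reaches the value $0$, and by (T1) the word ends there. So it is $F^jB^j$. Symmetrically, a word ending with $F$ is $B^jF^j$. Every other word is $B^iF^{i+j}B^j$. The zigzags with this last word have the graph $T_{i-1,j-1}$, and those with the word $F^jB^j$ are mirror images of those with the word $B^jF^j$.

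For the word $B^jF^j$, name the steps $b_1,\ldots,b_j,f_j,\ldots,f_1$ in this order, and let $f_{j+1}$ be the pin at the valley. They induce $L_j$. The other pins are $y$ with right end $x_n$, $y'$ with left end $x_n$, and $z$ with left end $x_0$, where $y=y'$ is possible. In $L_j$, the pins $y'$ and $z$ meet only $b_1$.

If $y'$ misses $z$ or $y$ misses $f_1$, then we find $R_{j-1}$. Otherwise $f_1yy'z$ is an induced path in the neighborhood of $b_1$. If $y$ misses $f_2$, the graph is $S_j$ or $S_j''$. If $y$ meets $f_2$ and $j=1$, it is $G_1$. So let $y$ meet $f_2$ and let $j\geq2$. If $y$ meets $f_3$, then $y,y',f_1,f_2,f_3$ induce $R_0$. Otherwise delete $b_1$ and $z$. What remains is $T_{j-2,0}$, unless $j\geq3$ and $y$ meets $b_3$; in that case deleting $b_2$ as well leaves $R_{j-2}$.

So every graph in $\mathcal{Z}_1$ contains a graph from Theorem \ref{joos} as an induced subgraph. Suitable choices of the pins show that each of those graphs belongs to $\mathcal{Z}_1$. $\Box$

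\bigskip

We do not claim that all zigzags are minimal obstructions, and the last proof shows that some are not. For rational $\alpha\geq2$, Theorems \ref{main}(a) and \ref{alg} characterize and recognize the $\alpha$-graphs, but we have not determined a list of their forbidden induced subgraphs. By Theorem \ref{main}(c), such a list cannot be $\mathcal{Z}_\alpha$.

\end{document}
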